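\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Maximal T-odd Signal in $\mu\to3e$ Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest statistical significance of a T-odd correlation in polarized
$\mu^+\to e^+e^+e^-$ decay is determined at tree level, over all effective
couplings and all event weights. Its square is proportional to
Br($\mu\to e\gamma$) and grows logarithmically as the cut on the $e^+e^-$
mass is lowered, whereas that of the usual asymmetry stays bounded. One
explicit weight gives a normalized asymmetry of 30.9\% in a sample where the
usual one cannot exceed 24.0\%. Another needs three times fewer muons than the
usual asymmetry does in its most favorable case.
\end{abstract}

\section{Introduction}
A triple vector correlation in $\mu^+\to e^+e^+e^-$ decay was proposed as a
test of time reversal in the '70s.\cite{TWZ} It gained importance when lepton
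flavor violation (LFV) was found to be large in supersymmetric grand unified
theory (SUSY GUT).\cite{BH} Okada's 1998 lecture on SUSY phenomenology
concluded, on the basis of work with Okumura and Shimizu, that the T-odd
asymmetry can reach 20\% in the SU(5) model.\cite{Okada,OOS1} Unlike the light
Higgs boson discussed in the same lecture, this effect has yet to be looked
for.

The full decay distribution was published soon afterwards.\cite{OOS2} The
asymmetry was then maximized in R-parity violating models\cite{GLT} and
studied in the SUSY see-saw model.\cite{EHLR} More recently it has been
calculated without a cut in the Dalitz plot,\cite{BP} and sizable values have
been shown to be compatible with the limit on the electron electric dipole
moment (EDM).\cite{RTT} Heavy neutral leptons and scotogenic models have also
been examined.\cite{DKT,DT} These predictions refer to the difference between
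the numbers of events with the muon spin on the two sides of the decay plane.
We call this the counting asymmetry.\footnote{The angular coefficient used in
Ref.~\cite{BP} and in some later papers is twice the counting asymmetry. In
that normalization our 24.0\% and 30.9\% read 48\% and 62\%.}

Experimentally, the present limits are
Br($\mu\to e\gamma)<1.5\times10^{-13}$ and
Br($\mu\to3e)<1.0\times10^{-12}$,\cite{MEG,SINDRUM} and Mu3e aims at a
sensitivity of $10^{-16}$.\cite{Mu3e} Since events will be scarce, it matters
how much of the T-odd information is lost by counting.

In this paper we show that most of it can be lost, and we find the best
possible replacement. Let $Q$ be the squared significance per muon, $P$ the
muon polarization, and $\sqrt\delta\,m_\mu$ the lower cut on the $e^+e^-$
masses. For any couplings and any $\delta$ the counting asymmetry gives
$Q<0.30\,(\alpha/\pi)P^2\,{\rm Br}(\mu\to e\gamma)$. Our main result is an
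exact expression for the supremum of $Q$ over all couplings and all T-odd
weights. For small $\delta$ it becomes
\begin{equation}
Q_{max}=\frac{\alpha}{\pi}P^2\phi(P)\,{\rm Br}(\mu\to e\gamma)
\left[\ln\frac1\delta-C(P)+o(1)\right],
\label{main}
\end{equation}
where $\frac13\le\phi\le\frac12$ and $C$ are given below.

The method of optimal weights is well known.\cite{OO} Interference with a
photon pole has been exploited in a similar spirit in $h\to4\ell$.\cite{CHV}
For $\mu\to3e$, Refs.~\cite{OOS1,OOS2} already remarked that the Dalitz
distribution should be used, and the latter noted the edge singularity of the
interference term. To our knowledge the optimum and its relation to
$\mu\to e\gamma$ have not been obtained before.

After fixing the notation in section 2, we discuss the asymmetry per event in
section 3, the significance per muon in section 4, and the consequences for
experiments in section 5.

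\section{$\mu\to3e$ Decay with Polarized Muons}
\subsection{Effective Lagrangian}
We work at tree level with the general LFV Lagrangian of Ref.~\cite{OOS2},
\begin{align}
{\cal L}=-\frac{4G_F}{\sqrt2}\Big\{&
m_\mu A_R\,\bar\mu_R\sigma^{\mu\nu}e_LF_{\mu\nu}
+m_\mu A_L\,\bar\mu_L\sigma^{\mu\nu}e_RF_{\mu\nu}\nonumber\\
&+g_1(\bar\mu_Re_L)(\bar e_Re_L)+g_2(\bar\mu_Le_R)(\bar e_Le_R)\nonumber\\
&+g_3(\bar\mu_R\gamma^\mu e_R)(\bar e_R\gamma_\mu e_R)
+g_4(\bar\mu_L\gamma^\mu e_L)(\bar e_L\gamma_\mu e_L)\nonumber\\
&+g_5(\bar\mu_R\gamma^\mu e_R)(\bar e_L\gamma_\mu e_L)
+g_6(\bar\mu_L\gamma^\mu e_L)(\bar e_R\gamma_\mu e_R)+h.c.\Big\}.
\label{lag}
\end{align}
The strength of the dipole terms is fixed by the radiative decay,
\begin{equation}
D\equiv|eA_L|^2+|eA_R|^2=\frac{\alpha}{96\pi}\,{\rm Br}(\mu\to e\gamma).
\label{D}
\end{equation}
Final spins are summed over, and the electron mass is neglected except in
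section 4.4.

Let 1 and 2 label the positrons, with $E_1\ge E_2$, and 3 the electron. The
$z$ axis is along $\vec p_3$ and the $y$ axis along
$\vec p_1\times\vec p_2$. The muon polarization is $P\vec n$ with
$|\vec n|=1$. We define
\begin{equation}
u=\frac{m_{23}^2}{m_\mu^2},\quad v=\frac{m_{13}^2}{m_\mu^2},\quad
t=u+v,\quad w=1-t,\quad r=v-u,\quad q=uv,
\end{equation}
so that $r^2=t^2-4q$. Integrals over $u,v$ run over $\delta\le u\le v$,
$t\le1$. This is the cut of Refs.~\cite{OOS1,OOS2}, where $\delta=0.02$.

The differential branching ratio has the form
\begin{equation}
dB=6f\,du\,dv\,\frac{d\Omega_n}{4\pi},\qquad
f=\rho_0+P(\rho_xn_x+\rho_yn_y+\rho_zn_z).
\end{equation}
The function $f$ is a sum of three non-interfering parts. One comes from
$g_1,g_2$ and has $\rho_0=\alpha_1(|g_1|^2+|g_2|^2)/16$ and $\rho_y=0$. The
other two, which we call sectors, come from
\begin{equation}
(a,g,h)=(eA_L,g_3,g_5)\quad\mbox{and}\quad(eA_R,g_4,g_6).
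\end{equation}
In each sector we remove a common phase to make $a\ge0$, and we put
$G={\rm Im}\,g$ and $H=-{\rm Im}\,h$. In our variables Eqs.~(6)--(18) of
Ref.~\cite{OOS2} give, for the first sector,
\begin{align}
\rho_0&=\alpha_1|g|^2+\alpha_2|h|^2+\alpha_3a^2
+\alpha_4\,a\,{\rm Re}\,g+\alpha_5\,a\,{\rm Re}\,h,\nonumber\\
\rho_z&=\rho_0-2V,\qquad
V=\frac{4q}{t}|h|^2+\Big(\alpha_3-\frac{32w}{t}\Big)a^2
+\alpha_5\,a\,{\rm Re}\,h,\nonumber\\
\rho_x&=-\frac{4r\sqrt{qw}}{t}|h|^2+\frac{2\gamma_g}{t}a^2
+a(\gamma_g{\rm Re}\,g-\gamma_h{\rm Re}\,h),\nonumber\\
\rho_y&=a(\gamma_gG+\gamma_hH),
\label{rho}
\end{align}
where
\begin{gather}
\alpha_1=8tw,\qquad \alpha_2=2tw+4q,\qquad
\alpha_3=\frac{8t(w^2+t^2)}{q}+32-48t,\nonumber\\
\alpha_4=32w,\qquad\alpha_5=8t,\qquad
\gamma_g=16wr\sqrt{w/q},\qquad\gamma_h=8tr\sqrt{w/q}.
\end{gather}
For the second sector $\rho_x$ and $\rho_z$ change sign. Each part is itself a
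decay rate and is therefore non-negative for all couplings. In the SU(5) SUSY
GUT with small or moderate $\tan\beta$ only the first sector is
sizable.\cite{OOS2}

\subsection{T-odd observables}
Time reversal acts on these variables as $n_y\to-n_y$. We split $f=f_e+f_o$
into even and odd parts, with $f_o=P\rho_yn_y$. A T-odd observable is obtained
by giving each event a weight $W(u,v,\vec n)$ which is odd in $n_y$. If
$f_o=0$ the signs of the weights are random, so the significance of a signal
is measured by $|\sum W|/(\sum W^2)^{1/2}$. For a large number $N$ of muons
this is $\sqrt{NQ[W]}$, where
\begin{equation}
Q[W]=\frac{(\int W\,dB)^2}{\int W^2\,dB}\equiv P^2A[W]^2B,
\qquad B=\int dB .
\end{equation}
For $W={\rm sign}\,n_y$ the normalized asymmetry $A[W]$ is the magnitude of
the counting asymmetry $A_T$. For every $W$ it has the same statistical
meaning, since $NB$ events give a significance $PA[W]\sqrt{NB}$.

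By the Schwarz inequality the best weight is $W=f_o/f_e$.\cite{OO} We need the
angular average
\begin{equation}
\phi(\kappa)\equiv\Big\langle\frac{n_y^2}{1+\kappa n_z}\Big\rangle
=\frac{\kappa-(1-\kappa^2)\,{\rm artanh}\,\kappa}{2\kappa^3}
=\sum_{j\ge0}\frac{\kappa^{2j}}{(2j+1)(2j+3)},
\label{phi}
\end{equation}
which increases from $\phi(0)=\frac13$ to $\phi(1)=\frac12$. After a rotation
about the $y$ axis we obtain
\begin{equation}
Q_{opt}\equiv\max_WQ[W]=6\int du\,dv\,\Big\langle\frac{f_o^2}{f_e}\Big\rangle
=6P^2\int du\,dv\,\frac{\rho_y^2}{\rho_0}\,\phi(Pk),
\label{Qopt}
\end{equation}
where $k^2=(\rho_x^2+\rho_z^2)/\rho_0^2$. Positivity of $f$ at $P=1$ implies
$k^2+\rho_y^2/\rho_0^2\le1$.

\section{Asymmetry per Event}
\subsection{The counting asymmetry}
We first find how far counting can go in any model. For a function
$\omega(u,v)$ define
\begin{equation}
B_\omega=6\!\int\!\omega^2\rho_0,\quad T_\omega=3\!\int\!\omega\rho_y,\quad
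b_i=6\!\int\!\omega^2\alpha_i,\quad k_{g,h}=3\!\int\!\omega\gamma_{g,h},
\end{equation}
with the measure $du\,dv$. For $\omega=1$ we drop the subscript, so that
$A_T=T/B$. In this case, with $s=1-2\delta$ and
$\ell=\ln[(1-\delta)/\delta]$,
\begin{gather}
b_1=4s^3-2s^4,\quad b_2=\tfrac12(3s^2-s^4),\quad b_4=16s^3,\quad
b_5=12s^2-4s^3,\nonumber\\
b_3=4(4+3s+s^3)\ell-32s-\tfrac83s^3,\nonumber\\
k_g=48\int_{2\delta}^1dt\,w^{3/2}R,\qquad
k_h=24\int_{2\delta}^1dt\,t\,w^{1/2}R,
\label{bk}
\end{gather}
where $R=t-2\sqrt{\delta(t-\delta)}$. The last two integrals become elementary
with $w=(1-\delta)\sin^2\vartheta$. Their values are listed in Table~1.

\begin{table}[t]
\centering
\caption{Values of the integrals in Eqs.~(\ref{bk}) and (\ref{bk1}).}
\smallskip
\begin{tabular}{cc|ccccc|cc}
\hline
$\delta$&$\omega$&$b_1$&$b_2$&$b_3$&$b_4$&$b_5$&$k_g$&$k_h$\\ \hline
0.02&1&1.8403&0.9577&87.797&14.156&7.5203&2.9643&2.3514\\
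0.02&$\omega_1$&1.8810&0.8174&80.367&13.008&6.6474&3.1622&2.6092\\
0.002&1&1.9840&0.9960&163.70&15.809&7.9520&4.648&3.237\\ \hline
\end{tabular}
\end{table}

Completing the squares in ${\rm Re}\,g$ and ${\rm Re}\,h$ gives
\begin{equation}
B\ge\sum(b_1G^2+b_2H^2)+b'D,\qquad
b'=b_3-\frac{b_4^2}{4b_1}-\frac{b_5^2}{4b_2}\ge0,
\end{equation}
where the sum is over the two sectors. The Schwarz inequality then gives
\begin{equation}
|T|\le\sum a(k_g|G|+k_h|H|)\le\sqrt{K_0D(B-b'D)},\qquad
K_0=\frac{k_g^2}{b_1}+\frac{k_h^2}{b_2}.
\label{Tbound}
\end{equation}
Therefore
\begin{equation}
|A_T|\le\frac12\sqrt{K_0/b'},\qquad Q[{\rm sign}\,n_y]\le K_0P^2D .
\label{count}
\end{equation}
For $\delta=0.02$ we have $K_0=10.55$ and $b'=45.81$, so that
$|A_T|\le24.0\%$. Maxima of this kind were considered in
Refs.~\cite{GLT,DT}, and we use them only for comparison.

No choice of $\delta$ makes $K_0$ large. Since
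$R\le(t-2\delta)^2/t\le t-2\delta$, we have $k_g\le\frac{192}{35}s^{7/2}$ and
$k_h\le\frac{128}{35}s^{7/2}$. Together with $b_1\ge2s^3$ and $b_2\ge s^2$
this gives
\begin{equation}
K_0\le\frac{17}{2}\Big(\frac{64}{35}\Big)^2<28.5 .
\label{K0}
\end{equation}

\subsection{A weighted asymmetry and the SU(5) SUSY GUT}
The 24.0\% limit can be exceeded with the same events. Consider the
parameter-free weight
\begin{equation}
W_1=\frac{32\,\vec n\cdot(\vec p_1\times\vec p_2)}{m_\mu^2}\,
\frac{E_1-E_2}{E_3}=n_y\,\omega_1,\qquad
\omega_1=\frac{16r\sqrt{qw}}{t}.
\end{equation}
Since $\langle n_y^2\rangle=\frac13$,
\begin{equation}
A[W_1]=\frac{2}{\sqrt3}\,\frac{|T_{\omega_1}|}{\sqrt{B\,B_{\omega_1}}}.
\label{AW1}
\end{equation}
Using $du\,dv=\frac12dt\,dr$ with $0\le r\le\tau\equiv t-2\delta$, we find for
$\omega=\omega_1$
\begin{equation}
b_i=256\!\int_{2\delta}^1\!dt\,\frac{w\tau^3}{t^2}\,\overline{q\alpha_i},\quad
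k_g=128\!\int_{2\delta}^1\!dt\,\frac{w^2\tau^3}{t},\quad
k_h=64\!\int_{2\delta}^1\!dt\,w\tau^3 .
\label{bk1}
\end{equation}
The bar means that in the polynomial $q\alpha_i$ we replace $q$ by
$\frac14(t^2-\frac35\tau^2)$ and $q^2$ by
$\frac1{16}(t^4-\frac65t^2\tau^2+\frac37\tau^4)$. All the integrands are sums
of powers of $t$, and the results are the second row of Table~1.

Take $\delta=0.02$ and only the three couplings which appear in the SU(5)
model, in the ratio
\begin{equation}
eA_L:g_3:g_5=1:(-4+3i):(-4-6i).
\end{equation}
In units of $a^2$ Table~1 gives $B=96.90$, $B_{\omega_1}=91.27$ and
$T_{\omega_1}=25.14$. Hence
\begin{equation}
A[W_1]=30.9\% .
\end{equation}
Even at its maximum, the counting asymmetry needs about 1.65 times as many
events for the same significance.

The gain is not restricted to this point. For all couplings we have
\begin{equation}
1.2B-B_{\omega_1}-11T+9.4T_{\omega_1}\ge0 .
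\label{psd}
\end{equation}
Indeed, by Table~1 each sector contributes
\begin{align}
&0.3273|g|^2+0.3319|h|^2+24.99a^2\nonumber\\
&\qquad+a\,(3.979\,{\rm Re}\,g-2.882\,G+2.377\,{\rm Re}\,h-1.339\,H).
\end{align}
The minimum over $g$ and $h$ is $(24.99-18.44-5.61)a^2\ge0$, and the
contribution of $g_1,g_2$ is also non-negative.

We may assume $T\ge0$ by conjugating all couplings. For $11A_T\ge1.2$,
Eq.~(\ref{psd}) gives
\[
9.4\,T_{\omega_1}\ge B_{\omega_1}+(11A_T-1.2)B
\ge2\sqrt{(11A_T-1.2)BB_{\omega_1}},
\]
and Eq.~(\ref{AW1}) then implies
\begin{equation}
A[W_1]\ge0.245\sqrt{11|A_T|-1.2}.
\label{gain}
\end{equation}
Thus any parameter point with the 20\% asymmetry of Ref.~\cite{Okada} has
$A[W_1]\ge24.5\%$. This is above the largest counting asymmetry of any model
with the same cut, and no knowledge of the SUSY spectrum is needed to
conclude it.

We can also limit the further gain from other weights. Put
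$y=|\rho_y|/\rho_0$. From Eq.~(\ref{phi}) we have
$\phi(Pk)\le\frac13+\frac16(1-y^2)$, and so $y\,\phi(Pk)\le\frac13$.
Eqs.~(\ref{Qopt}) and (\ref{Tbound}) give
$Q_{opt}\le2P^2\int|\rho_y|\le\frac23(0.240)P^2B$. The largest normalized
asymmetry for $\delta=0.02$ therefore lies between 30.8\% and 40\%.

\section{Significance per Muon}
An experiment has a given number of muons, so the quantity to be maximized is
$Q$ itself. This problem can be solved exactly.

\subsection{The least upper bound}
Let $f[a,g,h]$ denote the distribution in one sector. Eq.~(\ref{rho}) shows
that its even part is a sum of two distributions with real couplings,
\begin{equation}
f_e=f[a,{\rm Re}\,g,{\rm Re}\,h]+f[0,G,H]\ \ge\ f[0,G,H].
\label{split}
\end{equation}
The odd part is $f_o=Pa(\gamma_gG+\gamma_hH)n_y$. Consequently $f_o^2/f_e$ is
bounded, at every point of phase space, by $a^2$ times a function which
depends on the couplings only through $H/G$.

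We write $(G,H)=\lambda(\cos\psi,2\sin\psi)$ with $\lambda$ real and
$0\le\psi<\pi$. For $f[0,G,H]$, Eq.~(\ref{rho}) gives
\begin{align}
\rho_0&=8\lambda^2(tw+2q\sin^2\psi),\nonumber\\
\rho_0^2-\rho_z^2-\rho_x^2&=4V(\rho_0-V)-\rho_x^2
=256\lambda^4\,qw\sin^2\psi\,(2-\sin^2\psi).
\end{align}
Performing the angular average as in Eq.~(\ref{Qopt}), we obtain
$6\int\langle f_o^2/f[0,G,H]\rangle=P^2a^2K(\psi)$, where
\begin{align}
K(\psi)&=192\int du\,dv\,\frac{r^2}{tq}\,
(w\cos\psi+t\sin\psi)^2\,\Phi_\psi,\label{K}\\
\Phi_\psi&=\frac{tw\,\phi(Pk_\psi)}{tw+2q\sin^2\psi},\qquad
k_\psi^2=1-\frac{4qw\sin^2\psi\,(2-\sin^2\psi)}{(tw+2q\sin^2\psi)^2}.
\nonumber
\end{align}

The couplings $g_1,g_2$ only increase $f_e$. The two sectors are combined by
the inequality $(f_o+f_o')^2/(f_e+f_e')\le f_o^2/f_e+f_o'^2/f_e'$. Hence
$Q[W]\le P^2D\max_\psi K(\psi)$ for all couplings and weights.

Conversely, take a single sector with $a^2=D$ and purely imaginary $g,h$, and
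let $\lambda/a\to\infty$. Then $f_o/\lambda$ is fixed, while $f_e/\lambda^2$
decreases to $f[0,\cos\psi,2\sin\psi]$. By monotone convergence $Q_{opt}$
tends to $P^2DK(\psi)$. We have thus shown that, for a fixed $\mu\to e\gamma$
branching ratio,
\begin{equation}
Q_{max}\equiv\sup_{{\rm couplings},\,W}Q[W]
=\frac{\alpha P^2}{96\pi}\,{\rm Br}(\mu\to e\gamma)\,\max_\psi K(\psi).
\label{sup}
\end{equation}

\subsection{Dependence on the cut}
To evaluate Eq.~(\ref{K}) we integrate at fixed $t$,
\begin{equation}
m(t)\equiv\int_\delta^{t/2}du\,\frac{r^2}{tq}
=\ln\frac{t-\delta}{\delta}-2+\frac{4\delta}{t}.
\end{equation}
The moments $M_j=\int_{2\delta}^1t^jm(t)\,dt$ are
\begin{align}
M_0&=(1-\delta)\ell-3(1-2\delta)-4\delta\ln(2\delta),\nonumber\\
M_1&=\tfrac12(1-\delta^2)\ell-\tfrac54+\tfrac72\delta-2\delta^2,\nonumber\\
M_2&=\tfrac13(1-\delta^3)\ell-\tfrac79+\tfrac{11}6\delta
-\tfrac13\delta^2-\tfrac49\delta^3 .
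\label{M}
\end{align}
Let $M_{ww}=M_0-2M_1+M_2$, $M_{wt}=M_1-M_2$ and $M_{tt}=M_2$. Then
\begin{equation}
\frac{K(\psi)}{192}=\phi(P)\left(M_{ww}\cos^2\psi+M_{wt}\sin2\psi
+M_{tt}\sin^2\psi\right)-\Delta(\psi),
\label{KM}
\end{equation}
where $\Delta$ is the integral in Eq.~(\ref{K}) with $\Phi_\psi$ replaced by
$\phi(P)-\Phi_\psi\ge0$.

If $g_5=g_6=0$ we have $\psi=0$ and $\Delta=0$, so the least upper bound is
exactly $192P^2\phi(P)M_{ww}D$. In general Eq.~(\ref{KM}) implies
\begin{equation}
\max_\psi K\le96\,\phi(P)\left[M_{ww}+M_{tt}
+\sqrt{(M_{tt}-M_{ww})^2+4M_{wt}^2}\,\right].
\label{Kup}
\end{equation}

Next we show that $\Delta$ stays finite as $\delta\to0$. Put $z=q/(t^2w)$.
Using $\min(1,x)\le\sqrt x$ and $1-k_\psi^2\le4z$, we have
\[
1-\frac{tw}{tw+2q\sin^2\psi}\le\sqrt{2z},\qquad
1-k_\psi^{2j}\le\sqrt{4jz}.
\]
The series in Eq.~(\ref{phi}) then gives $\phi(P)-\Phi_\psi\le c\sqrt z$ with
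an absolute constant $c$. Since $r\le t$, the integrand of $\Delta$ is at most
$c/\sqrt{uvw}$, which is integrable over the whole Dalitz plot. Thus
$\Delta(\psi)$ converges uniformly to a continuous function of $\psi$.

Eqs.~(\ref{M}) and (\ref{KM}) now give, uniformly in $\psi$,
\begin{equation}
K(\psi)=32\,\phi(P)(2+\sin2\psi)\ln\frac1\delta+F(\psi)+o(1)
\label{Kpsi}
\end{equation}
with $F$ continuous. The coefficient of the logarithm has its only maximum at
$\psi=\pi/4$, so the maximizing angle tends to this value and
$\max K=K(\pi/4)+o(1)$. At $\psi=\pi/4$ the bracket in Eq.~(\ref{KM}) equals
$M_0/2$. Inserting this in Eq.~(\ref{sup}) proves Eq.~(\ref{main}), with
\begin{equation}
C(P)=3+\int_{\delta=0}du\,dv\,\frac{r^2}{tq}
\left[1-\frac{\Phi_{\pi/4}}{\phi(P)}\right].
\end{equation}

The origin of the logarithm is simple. Near the photon pole the T-odd term
behaves as $u^{-1/2}$. Its integral, which is what counting measures, receives
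little from this region. The integral of its square receives equal
contributions from each decade of $u$, as long as the four-fermion terms
dominate the rate. For such couplings the cut $\delta=0.02$, which was
introduced to enhance $A_T$, removes the most informative events.

By Eq.~(\ref{Kpsi}) the logarithm is present for every ratio $H/G$. It is
therefore relevant whenever the dipole amplitude is suppressed, as it is near
the cancellation known in the SU(5) SUSY GUT.\cite{HMTY}

\subsection{An explicit weight}
The weight $f_o/f_e$ depends on the couplings, and Eq.~(\ref{sup}) is reached
only in a limit. We now show that much of the gain is obtained with a fixed
weight and with couplings allowed by the two decay limits. For $P<1$ define
\begin{equation}
W_2=\frac{W_1}{16\,uv\,(1+Pn_z)}=\frac{n_y\,\omega_2}{1+Pn_z},\qquad
\omega_2=\frac rt\sqrt{\frac wq}.
\end{equation}
This weight is meant for the first sector. For the second one the sign of
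$n_z$ should be reversed.

We write $f_e=\rho_0(1+Pn_z)-2PVn_z+P\rho_xn_x$ and use
$\langle n_y^2n_z/(1+Pn_z)^2\rangle=-\phi'(P)$. With
$\eta=2P\phi'(P)/\phi(P)$ we find
\begin{align}
\int W_2\,dB&=48P\phi(P)\,a\,(2M_{ww}G+M_{wt}H),\nonumber\\
\int W_2^2\,dB&=6\phi(P)\int du\,dv\,\omega_2^2(\rho_0+\eta V).
\end{align}
For purely imaginary $g$ and $h$,
\begin{equation}
\rho_0+\eta V\le2tw(4G^2+H^2)+4q\Big(1+\frac\eta t\Big)H^2
+(1+\eta)\alpha_3a^2 .
\end{equation}

The three terms are integrated as follows. The first uses
$\int\omega_2^2\,tw=M_{ww}$. For the second we extend the region to
$\delta=0$, which gives $\int4q\,\omega_2^2\le\frac19$ and
$\int4q\,\omega_2^2/t\le\frac13$. For the third we use $\alpha_3\le8t/q$,
which follows from $q\le t^2/4$, together with $r\le t$ and $dq=r\,du$ at
fixed $t$:
\[
\int\omega_2^2\alpha_3\le8\int_{2\delta}^1dt\,w
\Big[\frac1{\delta(t-\delta)}-\frac4{t^2}\Big]
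=\frac8\delta\int_{2\delta}^1dt\,w\,m'(t)=\frac{8M_0}{\delta}.
\]
The result is
\begin{equation}
\frac{Q[W_2]}{P^2D}\ge
\frac{384\,\phi(P)\,(2M_{ww}G+M_{wt}H)^2}
{2M_{ww}(4G^2+H^2)+(\frac19+\frac\eta3)H^2+8(1+\eta)M_0\,a^2/\delta}.
\label{QW2}
\end{equation}
For $G=H\gg a/\sqrt\delta$ the leading term is $80\,\phi(P)\ln(1/\delta)$,
which is five sixths of the optimum.

As an example we take $P=0.93$, the value quoted for Mu3e in Ref.~\cite{BP},
and $\delta=0.002$, which corresponds to $m_{e^+e^-}>4.7$ MeV. Then
$\phi=0.4388$, $\eta=2.127$ and
\[
M_0=3.2564,\quad M_{ww}=0.8265,\quad M_{wt}=0.5665,\quad M_{tt}=1.2968 .
\]
For $g_3=-g_5=300i\,eA_L$, Eq.~(\ref{QW2}) gives
\begin{equation}
Q[W_2]\ge87\,P^2D,
\label{ex}
\end{equation}
while Eq.~(\ref{Kup}) gives $Q_{max}\le142\,P^2D$.

The value in Eq.~(\ref{ex}) is four times the counting limit $K_0=21.4$ for
the same cut. It is three times the limit of Eq.~(\ref{K0}), which covers all
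couplings and all $\delta$. With Br($\mu\to e\gamma)=1.5\times10^{-13}$ this
example has $D=3.63\times10^{-18}$ and Br($\mu\to3e)=9.8\times10^{-13}$, so it
satisfies both decay limits.

\subsection{Finite electron mass}
The formulas above require $\delta\gg m_e^2/m_\mu^2$. A slightly weaker bound
holds with $m_e\ne0$ and no cut.

We first note that the four-fermion terms alone give no T-odd correlation for
any $m_e$. Their squared amplitude is a sum of traces in which each of the
five vectors $p_\mu$, $p_1$, $p_2$, $p_3$ and the muon spin occurs at most
once. A term with an $\epsilon$ tensor uses four of them, and the fifth cannot
be contracted with anything. By momentum conservation the T-odd part is then a
constant times $\vec n\cdot(\vec p_1\times\vec p_2)$. The rate is symmetric in
the two positrons, so the constant vanishes.

At a point of the Dalitz plot, collect the amplitudes for all initial and
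final spins into a vector $\chi=\chi^{4f}+\chi^{dip}$, normalized so that
$\rho_0=\|\chi\|^2$. Let $\chi_\pm$ be the components with the muon spin along
$\pm y$. Then $\rho_y=\|\chi_+\|^2-\|\chi_-\|^2$, and we have just seen that
$\|\chi^{4f}_+\|=\|\chi^{4f}_-\|$. The triangle inequality gives
\begin{equation}
|\rho_y|\le\big(\|\chi^{dip}_+\|+\|\chi^{dip}_-\|\big)
\big(\|\chi_+\|+\|\chi_-\|\big)\le2\|\chi^{dip}\|\sqrt{\rho_0}.
\end{equation}

Eq.~(\ref{Qopt}) does not depend on the electron being massless. It follows
that for all couplings and weights
\begin{equation}
Q[W]\le4P^2\phi(P)\,B_{dip},
\label{massive}
\end{equation}
where $B_{dip}$ is the $\mu\to3e$ branching ratio from the dipole terms alone.
Up to terms suppressed by $m_e/m_\mu$ it is\cite{OOS2}
\begin{equation}
B_{dip}=32\Big(\ln\frac{m_\mu^2}{m_e^2}-\frac{11}4\Big)D\simeq253\,D .
\end{equation}
The coefficient of the logarithm in Eq.~(\ref{massive}) is $4/3$ of the sharp
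one in Eq.~(\ref{main}).

\section{Phenomenology of T Violation Searches}
Table~2 shows the number of muons for which $\sqrt{NQ}=3$ when
Br($\mu\to e\gamma$) is at its present limit. The lower bounds on $N$ are
independent of Br($\mu\to3e$). They grow in inverse proportion to any future
limit on Br($\mu\to e\gamma$).

\begin{table}[t]
\centering
\caption{Squared significance per muon and the number of muons for
$\sqrt{NQ}=3$, with $P=0.93$, Br($\mu\to e\gamma)=1.5\times10^{-13}$ and full
efficiency.}
\smallskip
\begin{tabular}{lllcc}
\hline
Observable&Couplings&Cut&$Q/(P^2D)$&$N$\\ \hline
counting&any&$\delta=0.02$&$\le10.6$&$\ge2.7\times10^{17}$\\
counting&any&any $\delta$&$\le28.5$&$\ge1.0\times10^{17}$\\
$W_2$&section 4.3&$\delta=0.002$&$\ge87$&$\le3.3\times10^{16}$\\
any weight&any&$\delta=0.002$&$\le142$&$\ge2.0\times10^{16}$\\
any weight&any&none, $m_e\ne0$&$\le445$&$\ge6.4\times10^{15}$\\ \hline
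\end{tabular}
\end{table}

One consequence concerns the example of Refs.~\cite{Okada,OOS1}, a 10\%
asymmetry with $B=10^{-14}$ at $\delta=0.02$. By Eq.~(\ref{count}) it requires
Br($\mu\to e\gamma)\ge3.9\times10^{-13}$. It is therefore now excluded in
every model described by Eq.~(\ref{lag}).

The quantity $Q_{opt}$ also limits analyses which are not sums of weights,
such as likelihood fits or trained classifiers, and it does so for any sample
size. We use the standard second moment argument. Consider a test which claims
a signal with probability at most $p_0$ whenever the decay distribution is
even in $n_y$. Since $f$ and $f_e$ have the same total rate, the likelihood
ratio of the two Poisson samples is $L=\prod(1+f_o/f_e)$, the product being
over the events. Its second moment in the sample generated by $f_e$ is
\[
\exp\Big[6N\int du\,dv\,
\big\langle f_e\{(1+f_o/f_e)^2-1\}\big\rangle\Big]=e^{NQ_{opt}} .
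\]
By the Schwarz inequality, the probability $p_1$ of claiming a signal when the
true distribution is $f$ satisfies
\begin{equation}
p_1\le\sqrt{p_0\,e^{NQ_{max}}}.
\end{equation}

Resolution, event losses and independent backgrounds can be regarded as part
of the test, so they do not invalidate this bound. If the efficiency nowhere
exceeds $\epsilon$, we may take $N$ to be $\epsilon$ times the number of
stopped muons. For $N=10^{16}$, $P=0.93$ and $\delta=0.002$ we have
$NQ_{max}<4.5$. The probability of a $5\sigma$ observation is then below 1\%,
whatever the couplings and the analysis.

These statements have a definite range of validity. They concern T-odd
correlations of the muon spin and the momenta. They do not cover measurements
of final spins,\cite{Farzan} or phases inferred from T-even data within a
model. QED corrections are not included. These can give T-odd terms of
relative order $\alpha$, for example through final state phases, which need
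not be controlled by $D$.

We have also not repeated the SUSY parameter scan with present EDM and
collider limits. The examples in sections 3.2 and 4.3 are choices of effective
couplings, and we do not claim that the minimal SU(5) model realizes them. The
upper bounds and Eq.~(\ref{gain}) apply at every point of that model.

\section{Conclusions}
We have determined the largest T-odd signal in polarized $\mu^+\to e^+e^+e^-$
decay for a given $\mu\to e\gamma$ branching ratio. The exact result is
Eq.~(\ref{sup}). It exceeds the limit for the counting asymmetry by a factor
which grows as $\ln(1/\delta)$, until the electron mass cuts off the growth.

Two explicit weights realize a large part of the gain. With the traditional
cut, $W_1$ turns any 20\% asymmetry into at least 24.5\% and can reach 30.9\%,
whereas counting stops at 24.0\%. With a lower cut on the pair mass, $W_2$
needs one third of the muons which counting needs in its best case. Even with
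the optimal weight, the present $\mu\to e\gamma$ limit implies that an
expected $3\sigma$ effect requires more than $6\times10^{15}$ fully accepted
muon decays at $P=0.93$. Good acceptance for low mass $e^+e^-$ pairs will
therefore be important if CP violation is to be studied in this process.

\end{document}
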